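# Extreme Quantile Regression with More Covariates than Exceedances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many estimators of extreme conditional quantiles are built from regression quantiles at an intermediate level $1-k/n$. Existing theory requires the number of exceedances $k$ to dominate the dimension $p$, or else requires sparsity, and it gives only sufficient conditions. For heavy-tailed responses and independent bounded covariates, we find the exact limit of the regression quantile, with or without an $\ell_1$ penalty, when $k$ and $p$ grow at polynomial rates. No sparsity is assumed. When the extreme value index is below one, we obtain a necessary and sufficient condition for consistency. Without a penalty the condition is $p=o\{k\log(n/k)\}$, which allows more covariates than exceedances. At this boundary the estimator converges to the solution of an explicit program containing a lasso penalty that the noise covariates generate. We also derive limiting distributions, which show that the classical standard error fails from an explicit dimension of order $k/\log(n/k)$ onward, and we obtain the limits of Hill-type and extrapolated quantile estimators.

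## 1 Introduction

The regression quantiles of Koenker and Bassett (1978) are a standard tool for studying how covariates affect the tail of a response. To reach very high levels, one usually fits them at an intermediate level $\tau=1-k/n$, where $k\to\infty$ and $k/n\to0$, and then extrapolates by extreme value theory (Wang, Li and He, 2012). Only about $k$ observations exceed the true quantile, so even a moderate number of covariates makes the problem high-dimensional.

For fixed $p$, Chernozhukov (2005) derived the limiting laws of tail regression quantiles. Chernozhukov and Fernández-Val (2011) proposed the ratio $k/p$ as the practical measure of how extreme a regression is. Tang, Wang and Li (2024) let $p$ grow and added an $\ell_1$ penalty. They bounded the error when there are $s$ relevant covariates and $k>\sqrt{ns\log p}$, and they left open the limiting distribution and the constant in the penalty. Sasaki, Tao and Wang (2024) and Chen and Zhou (2026) obtained rates and debiased inference in other sparse tail models, the latter under $s\log p=o(k)$. Exact high-dimensional limits are known at fixed quantile levels with $p$ proportional to $n$ (El Karoui et al., 2013; Thrampoulidis, Abbasi and Hassibi, 2018; Bai et al., 2021; Gibbs, Cherian and Candès, 2025). None of these results says how many covariates a tail regression can support, or what it estimates beyond that point.

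This article answers both questions for independent covariates, and the answers are not governed by $k/p$. For a response with extreme value index $\gamma>0$, the unpenalized estimator passes through four phases. For constant tail scale they are as follows.

| Dimension | Behavior |
|---|---|
| $p\le k/\{2\gamma^2\log(n/k)\}$ | Consistent; the classical standard error is correct |
| Larger, but $p=o\{k\log(n/k)\}$ | Consistent; the standard error is smaller than the classical one |
| $p\sim2\kappa k\log(n/k)$ | Explicit limit, with relative bias about $(\gamma-\frac12)\sqrt\kappa$ for small $\kappa$ |
| $p\gg k\log(n/k)$, with $\gamma<1$ | The average fitted quantile collapses |

The same theory covers the penalized estimator, including $p\gg n$, and gives the sharp threshold for its penalty.

The reason is that the non-extreme observations are informative. On the scale of a high quantile of a heavy-tailed variable, almost all responses lie near zero, and the fitted hyperplane has to stay above nearly all of them. This confines the diffuse part of the slope vector to a ball with radius of order $\{2\log(n/k)\}^{-1/2}$. That radius is familiar from random polytopes (Dyer, Füredi and McDiarmid, 1992; Litvak et al., 2005), and regularization through positivity is known from non-negative least squares (Meinshausen, 2013; Slawski and Hein, 2013). Our limiting equations resemble those of proportional asymptotics. We derive them from matching bounds on the objective function, so Gaussian covariates are not needed.

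Section 2 states the results. All proofs are in the Supplementary Material that follows it.

## 2 Extreme Regression Quantiles in High Dimensions

Let $(\mathbf X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(\mathbf X,Y)$, where $\mathbf X=(X_1,\dots,X_p)^\top$. Put $\mathbf Z=(1,\mathbf X^\top)^\top$, and let $Q_Y(\cdot|\mathbf x)$ be the conditional quantile function. For $\tau=1-k/n$ and $\lambda\ge0$, consider
$$
\hat\beta\in\operatorname*{argmin}_{\beta\in\mathbb R^{p+1}}\ \sum_{i=1}^n\rho_\tau(Y_i-\mathbf Z_i^\top\beta)+\lambda\sum_{j=1}^p|\beta_j|,\qquad \rho_\tau(y)=y_+-(1-\tau)y.\tag{1}
$$
This is the estimator of Tang et al. (2024), except that $\lambda$ is normalized differently and the covariates are scaled by their population standard deviations.

We write $\|\cdot\|$ for the Euclidean norm and $\bar{\mathbf Z}$ for the sample mean. Finite vectors are regarded as sequences in $\ell_2$ by appending zeros, and $\mathbf e=(1,0,0,\dots)$.

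**Condition C1.** The variables $X_1,X_2,\dots$ are i.i.d. from a fixed bounded distribution with mean zero and variance one.

Let $-x_-$ and $x_+$ be the endpoints of that distribution. The essential infimum of $\mathbf Z^\top a=a_0+\sum_{j\geq1}a_jX_j$ is
$$
m(a)=a_0-\sum_{j\ge1}\{x_-(a_j)_++x_+(a_j)_-\}.
$$

**Condition C2.** There are a function $q$, regularly varying at zero with index $-\gamma<0$, and vectors $\sigma_n\in\mathbb R^{p+1}$ with intercept one and $\inf_nm(\sigma_n)>0$, such that for every fixed $A$,
$$
Q_Y(1-u|\mathbf x)=q(u)\,\mathbf z^\top\sigma_n\{1+o(1)\}\quad\text{uniformly in }\mathbf x\text{ and }0<u\le Ak/n.
$$
With $q_n=q(k/n)$, we have $\inf_{\mathbf x}Q_Y(1/2|\mathbf x)\ge-o(q_n)$. Finally, $\sigma_n\to\sigma$ in $\ell_2$.

**Condition C3.** We have $p\to\infty$ and $\lambda=o(k)$. For some $c_0>0$, $n^{c_0}\le k\le n^{1-c_0}$ and $p\le n^{1/c_0}$.

**Remark 1.** Condition C2 is the usual tail equivalence condition of linear extreme quantile regression. It does not assume sparsity, although positivity of the scale implies that $\|\sigma_n\|_1$ is bounded. Hence, after the covariates are ordered by the size of their coefficients, $\sigma_n$ always converges along subsequences. When $\lambda=0$, equivariance allows an arbitrary linear term to be added to $Y$ and an arbitrary invertible matrix to be applied to $\mathbf X$.

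### 2.1 Limit of the $\ell_1$-penalized Intermediate Quantile Estimator

Define
$$
L=\sqrt{2\log(n/k)},\qquad K_n=\frac{p}{kL^2},\qquad t_n=\frac{\lambda}{\sqrt k}.
$$
Every sequence has a subsequence in one of three regimes.

- **R0.** $K_n\exp\{-t_n^2/(2v^2)\}\to0$ for every $v\in(0,1)$.
- **R1.** $K_n\to\kappa\in(0,\infty)$ and $t_n\to t<\infty$.
- **R2.** $K_n\to\infty$ and $t_n/\sqrt{2\log K_n}\to v_0\in[0,1)$.

From now on, $s=\mathbf Z^\top\sigma$ denotes the limiting tail scale. Let $U$ be uniform on $(0,1)$ and independent of $\mathbf Z$, let $G$ be standard normal, and put $\Lambda(x)=\int_x^1y^{-1/\gamma}dy$. For $v>0$ and $0\le\psi<1$, let $(a^*,\nu^*)$ minimize the convex function
$$
\Phi(a,\nu)=a_0-\psi\,m(a)+\frac{\nu v^2}{2}+E\Big\{s\,\Lambda\Big(\frac{\mathbf Z^\top a+\nu U}{s}\Big)\Big\}\tag{2}
$$
over $a\in\ell_2$ with $m(a)\ge0$, and $\nu\ge0$.

Take $(v,\psi)=(1,0)$ in R0, and $(v,\psi)=(v_0,0)$ in R2 with $v_0>0$. In R1, take $\psi=\Psi(v)<1$, where $v$ solves
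$$
\nu^*v=m(a^*)\Psi'(v),\qquad \Psi(v)=\{\kappa E(v|G|-t)_+^2\}^{1/2}.\tag{3}
$$
Lemma 1 shows that the minimizer is unique, that (3) has a root, and that $a^*=\sigma$ in R0.

**Theorem 1.** *Assume Conditions C1–C3.*

*(i) In R0, in R1, and in R2 with $v_0>0$, every solution of (1) satisfies*
$$\|\hat\beta/q_n-a^*\|\xrightarrow{P}0.$$

*(ii) In R2 with $v_0=0$ and $\gamma<1$, we have $\bar{\mathbf Z}^\top\hat\beta/q_n\le o_P(1)$, whereas the average true quantile is $q_n\{1+o_P(1)\}$.*

Part (i) holds for any root of (3), so $a^*$ does not depend on the choice of root. Program (2) shows two effects of dimension. The term $\nu U$ describes how the noise covariates bend the fit toward the largest observations. The term $-\psi m(a)$ contains a weighted $\ell_1$ penalty on the slopes, which is present even when $\lambda=0$.

Call $\hat\beta$ *consistent* if $n^{-1}\sum_i|\mathbf Z_i^\top\hat\beta/Q_Y(\tau|\mathbf X_i)-1|\to0$ in probability. Let $\hat\beta_{(l)}$ be the estimator (1) with $k$ replaced by $lk$ and $\lambda$ by $\sqrt l\lambda$. This is the scaling across levels used by Tang et al. (2024).

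**Theorem 2.** *Assume Conditions C1–C3 and $\gamma<1$. Then $\hat\beta_{(l)}$ is consistent for every $l\in[1/2,1]$ if and only if*
$$
p\exp\Big\{-(1+\epsilon)\frac{\lambda^2}{2k}\Big\}=o\{k\log(n/k)\}\quad\text{for every }\epsilon>0.\tag{4}
$$
*If $\sigma$ has a nonzero slope, then (4) is already necessary for consistency at $l=1$. Condition (4) is sufficient for every $\gamma>0$.*

For $\lambda=0$, condition (4) reads $p=o\{k\log(n/k)\}$. A range of levels appears in the theorem because, with constant tail scale, the bias at a single level can vanish by accident.

### 2.2 Limiting Distribution

We now take $\lambda=0$ and allow an arbitrary dense location effect. Ties in (1) are resolved by taking the centroid of the solution set.

**Condition C4.** For some $\theta=\theta_n\in\mathbb R^{p+1}$ and a fixed $j_0$, the conditional law of $Y-\mathbf Z^\top\theta$ depends only on $X_1,\dots,X_{j_0}$. This law satisfies C2 with $\sigma_n=\sigma$, and its $\tau$th quantile is linear in $\mathbf x$. Its density $f$ satisfies
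$$(n/k)\,q_nf(q_ny|\mathbf x)\to\gamma^{-1}(\mathbf z^\top\sigma)^{1/\gamma}y^{-1/\gamma-1}$$
uniformly in $\mathbf x$ and locally uniformly in $y>0$.

**Theorem 3.** *Assume Conditions C1, C3 and C4, with $\lambda=0$ and $K_n\to\kappa\in[0,\infty)$. For every $j>j_0$,*
$$
\frac{\hat\beta_j-\theta_j}{\omega_n}\xrightarrow{d}N(0,1),\qquad
\omega_n=q_n\min\left\{\frac{\gamma}{E(1/s)\sqrt k},\ \frac{m(a^*)}{\sqrt{2p\log(n/k)}}\right\}.
$$

The first term in the minimum is the sandwich standard error of fixed-dimensional theory. It is asymptotically correct exactly when $p\le\{1+o(1)\}p_c$, where
$$
p_c=\frac{\{m(\sigma)E(1/s)\}^2}{2\gamma^2}\cdot\frac{k}{\log(n/k)}.
$$
Beyond $p_c$, the estimator remains normal and correctly centered, but classical intervals are too wide. When $\kappa=0$, they are too wide by the factor $\sqrt{p/p_c}$.

### 2.3 Refined Hill and Extreme Conditional Quantile Estimators

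Fix a nonempty finite set $\mathcal H\subset(0,1)$ and positive weights $\phi(l)$. The refined Hill estimator of Tang et al. (2024), evaluated at the center $\mathbf x=0$, is
$$
\hat\gamma=\frac{\sum_{l\in\mathcal H}\phi(l)\log(\hat\beta_{(l),0}/\hat\beta_0)}{\sum_{l\in\mathcal H}\phi(l)\log(1/l)}.
$$
We also use $\tilde\gamma=\log_2(Y_{(n-k)}/Y_{(n-2k)})$, which is computed from the order statistics of the responses alone. In R1, write $a^*(\kappa)$ to show the dependence on $\kappa$.

**Theorem 4.** *Assume Conditions C1–C3.*

*(i) We have $\hat\gamma\xrightarrow{P}\gamma$ in R0, and also in R2 with $v_0>0$ and $\gamma\le1$. In R1, $\hat\gamma\xrightarrow{P}\gamma+\Delta$, where*
$$
\Delta=\frac{\sum_l\phi(l)\log\{a_0^*(\kappa/l)/a_0^*(\kappa)\}}{\sum_l\phi(l)\log(1/l)}.
$$

*(ii) Suppose that C2 holds with $q(u)\propto u^{-\gamma}$ and with relative error $O(n^{-c})$ for some $c>0$. Let $D_n=k/\{n(1-\tau_n)\}\to\infty$ with $\log D_n=O(\log n)$. In the regimes of Theorem 1(i), for a new covariate vector $\mathbf X$,*
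$$
\frac{D_n^{\tilde\gamma}\,\mathbf Z^\top\hat\beta}{Q_Y(\tau_n|\mathbf X)}-\frac{\mathbf Z^\top a^*}{\mathbf Z^\top\sigma}\xrightarrow{P}0.
$$
*In R1, replacing $\tilde\gamma$ by $\hat\gamma$ makes the first ratio equal to $D_n^{\Delta+o_P(1)}$.*

*(iii) Let $\lambda=0$ and $\gamma<1/2$, in R1. Uniformly over $\tau'\in[\tau,1)$, the regression quantile $\hat\beta(\tau')$ at level $\tau'$ satisfies*
$$a_0^*-o_P(1)\le\bar{\mathbf Z}^\top\hat\beta(\tau')/q_n\le O_P(1).$$

Under (4), part (ii) gives consistent estimation far beyond the range of the data, without sparsity. Part (iii) shows why extrapolation is needed. However close $\tau'$ is to one, the average fitted quantile stays at the order of the quantile with about $p/\log(n/p)$ exceedances.

**Example 1.** Let $Y=\mathbf Z^\top\theta+(\mathbf Z^\top\sigma)\varepsilon$, where $\varepsilon$ is an independent Student variable, $m(\sigma)>0$ and $\|\theta\|_1=o(q_n)$. After standardization, this includes the simulation model of Tang et al. (2024). Take $\lambda=0$ in R1.

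**(I) Constant scale.** If $\sigma=\mathbf e$, the slopes of $a^*$ vanish by Jensen's inequality. Put $w=\nu^*/a_0^*$ and $I_r(w)=\int_0^1u^r(1+wu)^{-1/\gamma}du$. The equalities in Lemma 1(a), together with (3), give
$$
a_0^*=(I_0+2wI_1)^\gamma,\qquad \kappa=\frac{2w^2I_1}{I_0+2wI_1}.
$$
Thus $a_0^*=1+(\gamma-\frac12)\sqrt\kappa+O(\kappa)$ as $\kappa\downarrow0$, and the leading bias changes sign at $\gamma=1/2$. For $\gamma=1/3$ and $\kappa=1$, we get $w=2$ and $a_0^*=(4/9)^{1/3}\approx0.76$.

**(II) Heteroscedastic scale.** By Lemma 1(c), only finitely many slopes of $a^*$ are nonzero, even if all slopes of $\sigma$ are. If $x_-=x_+$ and $\psi\ge1/2$, every slope vanishes. Adding irrelevant covariates can therefore erase real tail effects completely.

### 2.4 Tuning Parameters and Scope

**Selection of $\lambda$.** The choice $\lambda=\sqrt{2k\log p}$ always satisfies (4) and involves no unknown quantity. If $p\ge k^{1+c}$ for some $c>0$, the sharp threshold is $\sqrt{2k\log(p/k)}$. In our normalization, the theory of Tang et al. (2024) uses $\lambda\asymp\sqrt{n\log p}$.

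**Selection of $k$.** With the penalty above, $k$ may be an arbitrarily small power of $n$. Without a penalty, $k\log(n/k)$ must dominate $p$.

**Scope.** The exact constants rest on Condition C1, so these results complement error bounds for general sparse designs. Consistency refers to the average over the design, and is not uniform in $\mathbf x$. Some remainder terms decay only logarithmically, and we have not assessed the approximations numerically.

## Supplementary Material

### S.1 Preliminaries

The constants $c,C>0$ do not depend on $n$, and "w.h.p." means with probability tending to one. By C3, $L^2\asymp\log n$ and $\log p=O(L^2)$. Passing to subsequences, we assume that $K_n$ and $t_n$ converge in $[0,\infty]$. Besides the Hoeffding and Bernstein inequalities, we use three standard facts.

**(F1) Contraction** (Ledoux and Talagrand, 1991, Theorem 4.12, with symmetrization). Let $f_i$ be 1-Lipschitz functions determined by observation $i$, with $f_i(0)=0$. Let $\mathcal I$ be the set of $i$ with $f_i\not\equiv0$. For independent random signs $\xi_i$,
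$$
E\sup_{\beta\in\mathcal B}\Big|\sum_i\{f_i(\mathbf Z_i^\top\beta)-Ef_i(\mathbf Z_i^\top\beta)\}\Big|\le4E\sup_{\beta\in\mathcal B}\Big|\sum_{i\in\mathcal I}\xi_i\mathbf Z_i^\top\beta\Big|.
$$
The right side is at most $CRL\sqrt{E|\mathcal I|}$ for an $\ell_1$ ball of radius $R$, and at most $CR\sqrt{pE|\mathcal I|}$ for a Euclidean ball of radius $R$.

**(F2) Moderate deviations** (Feller, 1943). Let $\zeta$ have variance one and be a sum of independent centered variables bounded by $\epsilon$. Then $P(\zeta>x)/P(G>x)\to1$ whenever $(1+|x|)^3\epsilon\to0$.

**(F3) Moments.** We have $E(\mathbf Z^\top\beta)^4\le C\|\beta\|^4$. Hence $E|\mathbf Z^\top\beta|\asymp\|\beta\|$, and $P(\mathbf Z^\top\beta\le0)\ge c$ when $\beta_0=0$.

Rescale $Y$ so that $q_n=1$. Write $Y_i=Q_Y(1-V_i|\mathbf X_i)$, where the $V_i$ are uniform and independent of the covariates. Let $J=\lfloor\min(L,\sqrt p)\rfloor$, and let a superscript $J$ denote truncation after coordinate $J$. For a large constant $A$, define
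$$
\mathcal T=\{i:V_i\le Ak/n\},\qquad s_i=\mathbf Z_i^\top\sigma^J,\qquad Y_i^\circ=s_i(nV_i/k)^{-\gamma}.
$$
Both $s$ and $s_i$ lie in $[m(\sigma),C]$, and $m(\sigma)>0$ by Fatou's lemma. Condition C2 and $\|\sigma_n-\sigma^J\|\to0$ give
$$
\frac1k\sum_{i\in\mathcal T}\min(|Y_i-Y_i^\circ|,1)=o_P(1),\qquad \max_{i\notin\mathcal T}Y_i\le\eta_A:=CA^{-\gamma}.\tag{S1}
$$
We always take $A$ so large that $\eta_A<m(\sigma)$. Up to an additive constant, the objective (1) divided by $k$ is then
$$
F_n(\beta)=\bar{\mathbf Z}^\top\beta+T_n(\beta)+B_n(\beta)+\frac\lambda k\sum_{j\ge1}|\beta_j|,
$$
$$
T_n(\beta)=\frac1k\sum_{i\in\mathcal T}\{(Y_i-\mathbf Z_i^\top\beta)_+-(Y_i-s_i)_+\},\qquad B_n(\beta)=\frac1k\sum_{i\notin\mathcal T}(Y_i-\mathbf Z_i^\top\beta)_+.
$$
The function $F_n$ does not depend on $A$.

Let $h_\nu(e)=E(e-\nu U)_+=\max_{0\le u\le1}(ue-\nu u^2/2)$. For $\nu>0$, the maximum is attained at $u=u_\nu(e)=\min(e_+/\nu,1)$, and
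$$
h_\nu(e)=ue-\nu u^2/2=(e-\nu u)_++\nu u^2/2.\tag{S2}
$$
Put $\Lambda_A(x)=\int_x^1\min(A,y_+^{-1/\gamma})dy$. This function is convex and Lipschitz, and it increases to $\Lambda$ on $[0,\infty)$ as $A\to\infty$.

Uniformly over $\|\beta\|_1\le CL^5$, $\|\beta\|\le C$ and $0\le\nu\le C$, we have
$$
\frac1k\sum_{i\in\mathcal T}(\mathbf Z_i^\top\beta)^2=A\|\beta\|^2+o_P(1),\tag{S3}
$$
$$
\frac1k\sum_{i\in\mathcal T}\{h_\nu(Y_i-\mathbf Z_i^\top\beta)-(Y_i-s_i)_+\}=E\Big\{s\Lambda_A\Big(\frac{\mathbf Z^\top\beta+\nu U}{s}\Big)\Big\}+o_P(1).\tag{S4}
$$
Relation (S3) holds because each entry of the Gram matrix has error $O_P(L/\sqrt k)$, uniformly.

For (S4), it suffices to treat $\nu=0$ and then average over shifts of the intercept. Replacing $Y_i$ by $Y_i^\circ$ changes a summand by at most $\min(|Y_i-Y_i^\circ|,|\mathbf Z_i^\top\beta-s_i|)$. The total change is negligible by (S1), (S3) and the Cauchy–Schwarz inequality. Now apply (F1) and the identity
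$$\int_0^A\{(sl^{-\gamma}-g)_+-(sl^{-\gamma}-s)_+\}dl=s\Lambda_A(g/s),$$
noting that $\mathbf Z^\top\sigma^J\to s$ uniformly. This also proves (S4) with $Y_i^\circ$ in place of $Y_i$.

### S.2 The Limit Program

Write $g^*=\mathbf Z^\top a^*+\nu^*U$, $\pi=(s/g^*)^{1/\gamma}$ and $\Phi^*=\Phi(a^*,\nu^*)$.

**Lemma 1.** *For $v>0$ and $0\le\psi<1$, program (2) has a unique minimizer.*

*(a) The function*
$$\ell(a,\nu)=a_0-\psi m(a)+\nu v^2/2-E\{\pi(\mathbf Z^\top a+\nu U)\}$$
*is nonnegative on the domain of (2) and vanishes at $(a^*,\nu^*)$. In particular, $E\pi\le1-\psi$, with equality if $m(a^*)>0$, and $2E(U\pi)\le v^2$, with equality if $\nu^*>0$.*

*(b) In R0 the minimizer is $(\sigma,0)$. In R2 with $v_0>0$, we have $\nu^*>0$. In R1, equation (3) has a root, and every root has $\nu^*>0$ and $m(a^*)>0$.*

*(c) In R1, $a^*$ has finite support. Its slopes all vanish if $x_-=x_+$ and $\psi\ge1/2$.*

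*Proof.* On the domain, $\|a\|_1\le Ca_0$ and $m(a)\le a_0$. Also, $\Lambda(x)\ge-\epsilon x-C_\epsilon$ for every $\epsilon>0$. Hence the sublevel sets of $\Phi$ are bounded, locally uniformly in $(v,\psi)$. By Fatou's lemma and convexity, both $-m$ and the expectation in (2) are weakly lower semicontinuous on $\ell_2\times\mathbb R$. A minimizer therefore exists, and it is unique because $\Lambda$ is strictly convex.

(a) Increasing $a_0^*$ and using monotone convergence gives $E\pi\le1-\psi$. Next, differentiate along the segment from $(a^*,\nu^*)$ to $(a,\nu)$. On the first half of this segment, the derivative of the integrand is dominated by $C\pi$. Together with the convexity of $-m$, this gives $\ell(a,\nu)\ge\ell(a^*,\nu^*)$. Since $\ell$ is positively homogeneous, its minimum is zero. The remaining claims follow because $\ell$ is affine in $a_0$ and in $\nu$.

(b) The function $x+\Lambda(x)$ is minimized only at $x=1$. This settles R0. It also shows that $\sigma$ is the unique minimizer of $a_0+E\{s\Lambda(\mathbf Z^\top a/s)\}$. So $\nu^*=0$ implies $m(a^*)\ge m(\sigma)>0$. If moreover $\psi=0$, it implies $a^*=\sigma$ and $\pi=1$, whence $v\ge1$. This settles R2.

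In R1, $\Psi$ is positive and convex on $(0,\infty)$, with $\Psi(0)=0$ and $0<\Psi'\le\sqrt\kappa$. Consider $D(v)=\nu^*v-m(a^*)\Psi'(v)$ on the interval where $\Psi(v)<1$.

This function is continuous. Indeed, as $v'\to v$, the minimizers at $v'$ form a minimizing sequence at $v$, so they converge weakly to the minimizer at $v$. The two lower semicontinuous terms in (2) have a convergent sum. Each must therefore converge, and in particular $m(a^*)$ does.

When $\Psi(v)$ is close to one, $2E(U\pi)\le2(1-\psi)<v^2$. Thus $\nu^*=0$ and $D(v)<0$.

Now let $v$ be small. If $m(a^*)=0$, then $D(v)\ge0$. Otherwise $E\pi=1-\psi\ge1/2$. Put $u_0=\min\{1,m(a^*)/\nu^*\}$. Given $\mathbf Z$, the variable $\pi$ changes by at most a factor $2^{1/\gamma}$ as $U$ ranges over $[0,u_0]$. Hence $E(U\pi)\ge cu_0E\pi$, and so $u_0\le Cv^2$. This again gives $D(v)\ge0$.

A root therefore exists. Since $\nu^*=0$ forces $D(v)<0$, every root has $\nu^*>0$, and then $m(a^*)>0$ by (3).

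(c) Coordinate $j$ contributes $\psi\{x_-(a_j)_++x_+(a_j)_-\}-a_jE(\pi X_j)$ to $\ell$, and setting $a_j=0$ preserves the domain. So $a_j^*=0$ whenever $|E(\pi X_j)|<\psi\min(x_-,x_+)$. As $\pi$ is bounded, Bessel's inequality gives this for all large $j$. If $x_-=x_+$, then $|E(\pi X_j)|<x_+(1-\psi)$ for every $j$, which proves the last claim. ∎

### S.3 Three Lemmas on the Sample Objective

Assume one of the regimes of Theorem 1(i), and define
$$
\mathcal R=\{\beta\in\mathbb R^{p+1}:\|\beta-a^*\|\le1,\ \|\beta\|_1\le\sqrt kL^2\}.
$$
Decompose $\beta=a+d+b$ as follows. The part $a$ holds coordinates $0,\dots,J$. The part $d$ holds the later coordinates that exceed $L^{-5}$ in absolute value. The part $b$ holds the rest.

On $\mathcal R$, we have $\|a+d\|_1\le CL^5$, and $d$ has at most $CL^{10}$ nonzero entries. Also, $\bar{\mathbf Z}^\top\beta=\beta_0+o_P(1)$ uniformly, because $\|\bar{\mathbf X}\|_\infty=O_P(L/\sqrt n)$.

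The first lemma gives the constraint imposed by the non-extreme observations.

**Lemma 2.** *For each small $\delta>0$ there is $c>0$ such that, w.h.p., every $\beta\in\mathcal R$ with $L\|b\|>m(a)+\delta$ has $B_n(\beta)\ge n^c$.*

*Proof.* Fix such a $\beta$. Put $m'=\max\{m(a),-\delta\}$ and $x=m'+\delta/2$. The variables $\mathbf Z^\top a$, $\mathbf Z^\top d$ and $\mathbf Z^\top b$ are independent.

With probability at least $c_\epsilon^J=n^{-o(1)}$, each of $X_1,\dots,X_J$ is so close to the appropriate endpoint that $\mathbf Z^\top a\le(1-\epsilon)m(a)+\epsilon a_0$. For small $\epsilon$, this is at most $m'+\delta/8$.

By (F3), $P(\mathbf Z^\top d\le0)\ge c$. If $x\le0$, the same fact gives $P(\mathbf Z^\top b\le-x)\ge c$. If $x>0$, then $L\|b\|\ge x+\delta/2$. Hence $x/\|b\|\le(1-c)L$ and $\|b\|_\infty/\|b\|\le CL^{-4}$, so (F2) gives $P(\mathbf Z^\top b\le-x)\ge e^{-(1-c)L^2/2}$. Since $e^{-L^2/2}=k/n$, in all cases
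$$
P(\mathbf Z^\top\beta\le-3\delta/8)\ge kn^{c-1},
$$
with $c$ independent of $\beta$.

We discretize by Maurey's method (Pisier, 1981). Let $\tilde\beta$ be the average of $N=\lceil kL^8\rceil$ independent random vectors with mean $\beta$, each equal to zero or to $\pm\sqrt kL^2$ times a coordinate vector. For each $\mathbf z$ in the support, Hoeffding's inequality gives
$$P\{|\mathbf z^\top(\tilde\beta-\beta)|>\delta/16\}\le2e^{-cL^4}\le n^{-4}.$$
So there is a realization of $\tilde\beta$ whose exceptional set of $\mathbf z$ contains no sample point and has probability at most $n^{-2}$. It satisfies $P(\mathbf Z^\top\tilde\beta\le-5\delta/16)\ge kn^{c-1}/2$.

All possible $\tilde\beta$ lie in a deterministic set of size $\exp\{O(kL^{10})\}$. By Chernoff's bound and a union bound, w.h.p. each member with the last property has at least $kn^c/16$ indices $i$ for which $Ak/n<V_i<1/2$ and $\mathbf Z_i^\top\tilde\beta\le-5\delta/16$. At these indices, $\mathbf Z_i^\top\beta\le-\delta/4$, while $Y_i\ge-\delta/8$ by C2. Thus $B_n(\beta)\ge\delta n^c/128$. Reducing $c$ completes the proof. ∎

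The next lemma limits how well the covariates can fit the tail observations.

**Lemma 3.** *Fix $\delta\in(0,1/4)$. W.h.p., for all $u\in[-1,1]^{\mathcal T}$ with $\|u\|\le(1-3\delta)v\sqrt k$ and all $b$ with $b_0=0$,*
$$
\sum_{i\in\mathcal T}u_i\mathbf Z_i^\top b\le(1-\delta)\lambda\|b\|_1+(\psi+\delta)kL\|b\|.
$$

*Proof.* Condition on $\mathcal T$, with $|\mathcal T|\le2Ak$. The vectors $u$ form a symmetric convex body. In its own norm, this body has a $\delta$-net $\mathcal N$ of size $e^{O(k)}$, and it lies in the convex hull of $(1-\delta)^{-1}\mathcal N$. It therefore suffices to treat $e^{O(k)}$ fixed vectors with $\|u\|_\infty\le2$ and $\|u\|\le(1-2\delta)v\sqrt k$.

For one such vector, put
$$\zeta_j=k^{-1/2}\sum_{i\in\mathcal T}u_iX_{ij},\qquad W_j=\{|\zeta_j|-(1-\delta)t_n\}_+^2.$$
The $\zeta_j$ are i.i.d. and uniformly sub-Gaussian. By the Cauchy–Schwarz inequality, the claim holds if $\sum_jW_j\le(\psi+\delta)^2kL^2$. Since $e^y\le1+ye^y$, for any $\mu>0$ the probability that this fails is at most
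$$
\exp\big[-\mu kL^2\{(\psi+\delta)^2-K_nE(W_1e^{\mu W_1})\}\big].
$$
It remains to find a fixed $\mu$ for which $\limsup K_nE(W_1e^{\mu W_1})\le(\psi+\delta/2)^2$ uniformly in $u$. The resulting bound $e^{-ckL^2}$ then dominates the size of the net.

In R1, the central limit theorem bounds the upper limit by $\kappa E\{(v|G|-t)_+^2e^{\mu v^2G^2}\}$, which tends to $\psi^2$ as $\mu\downarrow0$. In R0 with $K_n$ bounded, either $K_n\to0$ or $t_n\to\infty$, and the limit is zero.

In the remaining cases, $K_n\to\infty$ and $t_n\ge\{v-o(1)\}\sqrt{2\log K_n}$. Bernstein's inequality gives $P(W_1>0)\le K_n^{-1-c}$. For small $\mu$, Hölder's inequality again gives the limit zero. ∎

The last lemma constructs a point that attains the limiting value.

**Lemma 4.** *For each $\epsilon>0$, w.h.p. there is $\beta^\circ\in\mathcal R$ with $F_n(\beta^\circ)\le\Phi^*+\epsilon$.*

*Proof.* Fix a small $\delta>0$ and take $A$ with $\eta_A\le\delta$. In R1, also take $A\ge\sup\pi$. Put $a^\circ=a^{*J}+2\delta\mathbf e$.

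In R0, choose $\beta^\circ=a^\circ$. Then $B_n=0$ and $T_n\le0$. As $\lambda=o(k)$, we get $F_n(\beta^\circ)\le1+2\delta+o_P(1)$, and $\Phi^*=1$.

In R1 and R2, write $\nu=\nu^*>0$, and set $u_i=u_\nu(Y_i^\circ-\mathbf Z_i^\top a^{*J})$ for $i\in\mathcal T$. Since $u_\nu(e)^2=E\{2U\mathbf 1(e>\nu U)\}$, the law of large numbers gives
$$
\|u\|^2/k\xrightarrow{P}v_A^2:=2E\{U\min(\pi,A)\}\in(0,v^2].
$$
By Lemma 1, $v_A=v$ in R1.

Take $x=t/v$ in R1 and $x=(1-\delta)\sqrt{2\log K_n}$ in R2. Let $P_x=P(|G|>x)$ and $\mathcal S(y)=\operatorname{sign}(y)(|y|-x)_+$. Define $b$ by
$$
b_j=\frac{\nu\|u\|}{pP_x}\,\mathcal S(\zeta_j),\qquad \zeta_j=\frac1{\|u\|}\sum_{i\in\mathcal T}u_iX_{ij},\qquad J<j\le p,
$$
with all other coordinates zero. Put $\beta^\circ=a^\circ+b$. Conditionally on the $V_i$ and the first $J$ covariates, the $b_j$ are i.i.d. The moments below refer to this conditional law.

*Size of $b$.* In R1, Gaussian integration by parts gives $E\{G\mathcal S(G)\}=P_x$. Therefore
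$$
\psi^2=\kappa v^2E\mathcal S(G)^2,\qquad \Psi'(v)=\kappa vP_x/\psi,\qquad m(a^*)=\nu\psi/(\kappa P_x),
$$
where the last identity is (3). We also have $xE|\mathcal S(G)|=P_x-E\mathcal S(G)^2$. The central limit theorem and the law of large numbers now yield
$$
L\|b\|\xrightarrow{P}m(a^*),\qquad \lambda\|b\|_1/k\xrightarrow{P}\nu v^2-\psi m(a^*).\tag{S5}
$$
In R2, $P_x=K_n^{-(1-\delta)^2+o(1)}$. By (F2) and Hölder's inequality, $E\mathcal S(\zeta_j)^2\le C_{\epsilon'}P_x^{1-\epsilon'}$ for every $\epsilon'>0$. Hence $L^2E\|b\|^2\le C/(K_nP_x^{1+\epsilon'})\to0$ for small $\epsilon'$. In both regimes $pP_x\ge ckL^2$, so $\|b\|_\infty=O_P(k^{-1/2})$.

*Fit on $\mathcal T$.* Let $w_i=u_i/\|u\|$ and $\zeta_j'=\zeta_j-w_iX_{ij}$. By independence and (F2), uniformly in $i$,
$$
E\{X_{ij}\mathcal S(\zeta_j)\}=w_iE\Big\{X_{ij}^2\int_0^1\mathbf 1(|\zeta_j'+yw_iX_{ij}|>x)\,dy\Big\}=w_iP_x\{1+o(1)\}.
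$$
Thus $\mathbf Z_i^\top b$ has mean $\nu u_i\{1+o(1)\}$ and variance at most $CE\|b\|^2\to0$. It follows that
$$
\frac1k\sum_{i\in\mathcal T}(\mathbf Z_i^\top b-\nu u_i)^2=o_P(1).\tag{S6}
$$
In R2, this gives $x\|b\|_1\le\sum_j\zeta_jb_j=\nu\|u\|+o_P(\sqrt k)$, and hence
$$
\lambda\|b\|_1/k\le\nu vv_A/(1-\delta)+o_P(1).\tag{S7}
$$
In both regimes $\|b\|_1=O_P(\sqrt k)$, so $\beta^\circ\in\mathcal R$ w.h.p. Use (S6), replace $Y_i$ by $Y_i^\circ$, and apply (S2) and (S4). We obtain
$$
T_n(\beta^\circ)\le E\{s\Lambda(g^*/s)\}-\nu v_A^2/2+o_P(1).
$$

*Fit outside $\mathcal T$.* For $i\notin\mathcal T$, we have $Y_i-\mathbf Z_i^\top a^\circ\le-m(a^*)-\delta$, and the last $p-J$ covariates are independent of $b$. W.h.p., $L\|b\|\le m(a^*)+\delta/2$. Integrating Bernstein's inequality gives
$$E\{B_n(\beta^\circ)\mid b\}\le C(n/k)e^{-(1+c)L^2/2}\to0.$$

Adding the terms, and using (S5) or (S7) with $vv_A-v_A^2/2\le v^2/2$, gives $F_n(\beta^\circ)\le\Phi^*+C\delta+o_P(1)$. ∎

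### S.4 Proofs of Theorems 1 and 2

**Proof of Theorem 1(i).** Fix a small $\epsilon>0$. We study all $\beta\in\mathcal R$ with $F_n(\beta)\le\Phi^*+\epsilon$, and all statements hold w.h.p. uniformly over these points. The constants $A$ and $\delta$ will be chosen at the end, in that order.

*Step 1: the diffuse part is small.* By (F1), $F_n-B_n\ge-O_P(L^3)$ on $\mathcal R$. Lemma 2 therefore gives
$$
L\|b\|\le m(a)+\delta.\tag{S8}
$$
In particular, $m(a+\delta\mathbf e)\ge0$.

*Step 2: removing the diffuse part.* Put $e_i=Y_i-\mathbf Z_i^\top(a+d)$ and $v'=(1-3\delta)v$. For $u_i\in[0,1]$, we have $(e_i-\mathbf Z_i^\top b)_+\ge u_i(e_i-\mathbf Z_i^\top b)$. Lagrange duality gives
$$
\max_{u\in[0,1]^{\mathcal T},\ \|u\|\le v'\sqrt k}\ \frac1k\sum_{i\in\mathcal T}u_ie_i=\min_{\nu\ge0}\Big\{\frac1k\sum_{i\in\mathcal T}h_\nu(e_i)+\frac{\nu v'^2}2\Big\}.
$$
The derivative of the last expression in $\nu$ is $v'^2/2-(2k)^{-1}\sum_iu_\nu(e_i)^2$. By (S1) and (S3), it is positive once $\nu$ exceeds a constant depending on $A$ but not on $\delta$. So the minimizing $\nu$ is bounded.

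For this $\nu$, put $g=\mathbf Z^\top(a+d)+\nu U$. Lemma 3, (S8) and (S4) yield
$$
F_n(\beta)\ge a_0-\psi m(a)+\frac{\nu v^2}2+E\{s\Lambda_A(g/s)\}+\frac{\delta\lambda}k\|b\|_1-C_A\delta-o_P(1).\tag{S9}
$$

*Step 3: curvature.* By Lemma 1(b), $m(a^*)+\nu^*/2>0$. Thus $g^*$ is bounded away from zero and infinity on $\{U>1/2\}$. With $\pi_A=\min(\pi,A)$, convexity gives
$$
s\Lambda_A(g/s)\ge s\Lambda_A(g^*/s)-\pi_A(g-g^*)+c\,\mathbf 1(U>1/2)\min\{(g-g^*)^2,1\},
$$
where $c$ does not depend on large $A$. By (F3) and the Paley–Zygmund inequality, the last term has expectation at least $c\min\{\|a+d-a^*\|^2,1\}$.

Bessel's inequality gives $\sum_{j>J}\{E(\pi_AX_j)\}^2\to0$, so $E(\pi_A\mathbf Z^\top d)=o(1)$ uniformly. Since $\mathbf Z^\top a+\delta+\nu U\ge0$, Lemma 1(a) applied at $(a+\delta\mathbf e,\nu)$ gives
$$
E(\pi_Ag)\le a_0-\psi m(a)+\nu v^2/2+\delta+o(1).
$$
Finally, as $A\to\infty$,
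$$E\{s\Lambda_A(g^*/s)+\pi_Ag^*\}\to E\{s\Lambda(g^*/s)+\pi g^*\}=\Phi^*,$$
where the equality is $\ell(a^*,\nu^*)=0$. Insert these bounds in (S9), choose $A$ large, and then choose $\delta$ small. The result is
$$
c\min\{\|a+d-a^*\|^2,1\}+\delta\lambda\|b\|_1/k\le2\epsilon.\tag{S10}
$$

*Step 4: localization.* By (S8) and (S10), $\|\beta-a^*\|\le C\sqrt\epsilon$. If $K_n$ is bounded, then $\|b\|_1\le\sqrt p\|b\|=O(\sqrt k)$. If $K_n\to\infty$, then $t_n\to\infty$, and (S10) gives $\|b\|_1=o(\sqrt k)$. So every point under consideration is interior to $\mathcal R$.

Lemma 4 supplies one such point. If a global minimizer lay outside $\mathcal R$, the segment joining the two would meet the boundary of $\mathcal R$ at a point with $F_n\le\Phi^*+\epsilon$. This is impossible. As $\epsilon$ is arbitrary, part (i) follows.

Let $\hat a,\hat d,\hat b$ be the three parts of $\hat\beta$. Since $m$ is upper semicontinuous, the proof also shows that
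$$
\hat\beta\in\mathcal R\ \text{ w.h.p.},\qquad F_n(\hat\beta)\le\Phi^*+o_P(1),\qquad L\|\hat b\|\le m(a^*)+o_P(1).\tag{S11}
$$

**Proof of Theorem 1(ii).** For $\gamma<1$, Karamata's theorem shows that the indices with $V_i\le\epsilon k/n$ contribute at most $C\epsilon^{1-\gamma}$ to $k^{-1}E\sum_i(Y_i)_+\mathbf 1(i\in\mathcal T)$. Together with (S1), this gives
$$k^{-1}\sum_i(Y_i-s_i)_+\xrightarrow{P}\gamma/(1-\gamma)=-\Lambda(\infty).$$
The minimum of $F_n$ increases with $\lambda$. For any $v\in(0,1)$, we may therefore apply Lemma 4 with the larger penalty $v\sqrt{2k\log K_n}$. For every $\epsilon>0$, with $\Phi$ taken at $(v,0)$,
$$
\bar{\mathbf Z}^\top\hat\beta\le F_n(\hat\beta)+\frac1k\sum_i(Y_i-s_i)_+\le\Phi(\epsilon\mathbf e,1/v)-\Lambda(\infty)+o_P(1).
$$
By dominated convergence, the deterministic term on the right tends to $\epsilon$ as $v\downarrow0$. ∎

**Proof of Theorem 2.** Condition (4) is R0, and it is unchanged when $(k,\lambda)$ is replaced by $(lk,\sqrt l\lambda)$. In the regimes of Theorem 1(i), (F1) and (S11) show that $n^{-1}\sum_i|\mathbf Z_i^\top(\hat\beta-\sigma_n)|$ differs from its population version by $o_P(1)$. By (F3), $\hat\beta$ is thus consistent exactly when $a^*=\sigma$. This proves sufficiency.

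If (4) fails, pass to a subsequence in R1 or R2. Theorem 1(ii) handles $v_0=0$. In the other cases $\nu^*>0$, so $a^*=\sigma$ would imply $\pi<1$ almost surely and $E\pi=1-\psi$. This is impossible in R2, where $\psi=0$.

In R1, $a^*=\sigma$ and Lemma 1(a) give $E(\pi s)=1-\psi m(\sigma)$. Hence $E[(1-\pi)\{s-m(\sigma)\}]=0$, which forces $s$ to be constant.

It remains to treat $a^*=\sigma=\mathbf e$ in R1. With $I_r$ as in Example 1, Lemma 1 and (3) give
$$v^2=2I_1(\nu^*),\qquad \Psi(v)=1-I_0(\nu^*),\qquad \nu^*v=\Psi'(v).$$
Thus $\nu^*$ solves
$$
\frac{2\nu I_1(\nu)}{1-I_0(\nu)}=\frac{v\Psi'(v)}{\Psi(v)},\qquad v=\sqrt{2I_1(\nu)}.
$$
Both sides are real-analytic in $\nu>0$ and do not involve $\kappa$. The right side is at least one by convexity. The left side tends to zero as $\nu\to\infty$, because $\gamma<1$. So there are at most countably many solutions, and each determines $\kappa$. Level $l$ has parameters $(\kappa/l,t)$, so consistency fails for all but countably many $l$. ∎

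### S.5 Proof of Theorem 3

By equivariance, take $\theta=0$. Put $m=m(a^*)$, $H=E(1/s)/\gamma$ and
$$
r=\min\{\sqrt{p/k}/H,\ m/L\}=\sqrt p\,\omega_n.
$$
Subscripts $\le$ and $>$ denote the coordinates up to $J$ and after $J$.

We will find a vector $S_>$ with coordinates $k^{-1}\sum_iw_iX_{ij}$, where the weights are bounded, are independent of the columns $j>J$, and satisfy $\|w\|^2\asymp k$ w.h.p. We will show that, after $o(p)$ coordinates of $\hat\beta$ are set to zero, it equals $rS_>/\|S_>\|$ up to an error of norm $o_P(r)$.

This suffices. Given the weights, the coordinates of $S_>$ are i.i.d. and asymptotically normal. So the empirical distribution of the $\hat\beta_j/\omega_n$ converges in probability to $N(0,1)$. The coordinates $j>j_0$ are exchangeable, so each of them has the same limit.

**The case $\kappa>0$.** Here $r=m/L$ for large $n$, and $\psi=\sqrt\kappa v$. Take $A\ge\sup\pi$. Let $w_i=u_{\nu^*}(Y_i-\mathbf Z_i^\top a^{*J})$ on $\mathcal T$, and $w_i=0$ elsewhere. By C4, these weights are independent of the columns $j>J$.

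As in Lemma 4, $\|w\|^2/k\to v^2$ in probability, so $\|S_>\|/L\to\psi$. Also, $S_>^\top\hat d=O_P(L^6/\sqrt k)$. Use $y_+\ge w_iy$, then (S2)–(S4) and $\|\hat a-a^*\|=o_P(1)$, to obtain
$$
F_n(\hat\beta)\ge\Phi^*+\psi m-S_>^\top\hat b-o_P(1).
$$
By (S11), $S_>^\top\hat b\ge\psi m-o_P(1)$, while $\|\hat b\|\le\{1+o_P(1)\}r$. The Cauchy–Schwarz inequality is thus asymptotically an equality. Hence $\|\hat b-rS_>/\|S_>\|\|=o_P(r)$, as required.

**The case $\kappa=0$.** Let $\beta_n$ be the true coefficient vector, so that $\beta_n\to\sigma$. Put $e_i=Y_i-\mathbf Z_i^\top\beta_n$. Almost surely, $e_i>0$ exactly when $V_i<k/n$. We have
$$
F_n(\beta_n+\alpha)-F_n(\beta_n)=-S^\top\alpha+\frac1k\sum_i\varphi_i(\mathbf Z_i^\top\alpha),\qquad S=\frac1k\sum_i\mathbf Z_i\{\mathbf 1(e_i>0)-k/n\},
$$
where $\varphi_i(x)=(e_i-x)_+-(e_i)_++x\mathbf 1(e_i>0)\ge0$.

Define $\Gamma=r\sqrt{p/k}$ and $\varrho=r^2/\Gamma\le1/H$. Both $r$ and $\Gamma$ tend to zero. Moreover,
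$$\|S_>\|^2=\{1+o_P(1)\}p/k,\qquad \|S_\le\|^2=O_P(J/k)=o_P(\Gamma).$$

Along subsequences, one of two cases holds.

- (a) $pL^2/k\to0$. Then $\varrho=1/H$. Let $\mathcal D=\{\alpha:\|\alpha\|\le3r\}$.
- (b) $pL^2/k\ge c$. Then $r\asymp1/L$ and $\Gamma\ge cL^{-2}$. Let $\mathcal D$ consist of the $\alpha$ with $\|\alpha\|\le\delta_n$ that are the sum of a vector of Euclidean norm at most $Cr$ and a vector of $\ell_1$ norm at most $CL^5$. By Theorem 1 and (S11), we can choose $\delta_n\to0$, with $\delta_n\geq 2r$, so that $\hat\beta-\beta_n\in\mathcal D$ w.h.p.

*Small residuals.* Let $R_\epsilon(\alpha)=k^{-1}\sum_i\varphi_i(\mathbf Z_i^\top\alpha)\mathbf 1(|e_i|\le\epsilon)$. By C4, the conditional density of $e_i$ on $[-\epsilon,\epsilon]$ is $\{1+O(\epsilon)+o(1)\}k/(n\gamma s_i)$. By (F3), uniformly on $\mathcal D$,
$$ER_\epsilon(\alpha)=\{1+O(\epsilon)+o(1)\}E\{(\mathbf Z^\top\alpha)^2/(2\gamma s)\}.$$
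By (F1), $E\sup_{\mathcal D}|R_\epsilon-ER_\epsilon|\le\{C\sqrt\epsilon+o(1)\}\Gamma$. Letting $\epsilon\to0$ slowly enough, we get, uniformly on $\mathcal D$,
$$
R_\epsilon(\alpha)=\{1+o(1)\}\Big[E\frac{(\mathbf Z^\top\alpha_\le)^2}{2\gamma s}+\frac H2\|\alpha_>\|^2\Big]+o_P(\Gamma).\tag{S12}
$$
Dropping the other nonnegative terms, and using the bound on $S_\le$, gives
$$
F_n(\beta_n+\alpha)-F_n(\beta_n)\ge c\|\alpha_\le\|^2-S_>^\top\alpha_>+\{1-o(1)\}\frac H2\|\alpha_>\|^2-o_P(\Gamma).\tag{S13}
$$

*A matching upper bound.* Fix $\delta\in(0,1)$, and define
$$\alpha^\circ_j=(1-\delta)\varrho\,k^{-1}\sum_{i:e_i>0}X_{ij}\quad(j>J),\qquad \alpha^\circ_\le=0.$$
Then $\|\alpha^\circ-(1-\delta)\varrho S_>\|=o_P(r)$ and $\|\alpha^\circ\|_\infty=O_P(L/\sqrt k)$. We show that the terms with $|e_i|>\epsilon$ contribute $o_P(\Gamma)$ at $\alpha^\circ$. Choose $A$ with $\eta_A\le\delta m/4$, and put $x_i=\mathbf Z_i^\top\alpha^\circ$.

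For $i\in\mathcal T$, such a term is at most $|x_i|\mathbf 1(|x_i|>\epsilon)\le x_i^4/\epsilon^3$. The contribution of observation $i$ to $x_i$ through $\alpha^\circ$ is at most $C\Gamma$. Given $\mathbf X_i$ and the $V$'s, the rest of $x_i$ is a sub-Gaussian sum. These terms therefore total $O_P\{(r^4+\Gamma^4)/\epsilon^3\}$, which is $o_P(\Gamma)$ if $\epsilon\to0$ slowly.

For $i\notin\mathcal T$, we have $e_i\le-(1-\delta/2)m$, and $\mathbf X_i$ is independent of $\alpha^\circ$. W.h.p., $L\|\alpha^\circ\|\le(1-3\delta/4)m$. By Bernstein's inequality, these terms total $O_P(n^{-c})$ in case (b). In case (a), $L\|\alpha^\circ\|\to0$, and they total $O_P(n^{-2})$. Both bounds are $o_P(\Gamma)$.

Combining this with (S12), and letting $\delta\to0$ slowly, gives
$$
F_n(\beta_n+\alpha^\circ)-F_n(\beta_n)\le-\Gamma+Hr^2/2+o_P(\Gamma).\tag{S14}
$$

*Conclusion.* For any vector $b$ supported after $J$,
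$$
-S_>^\top b+\frac H2\|b\|^2+\Gamma-\frac H2r^2=\frac{\|b-\varrho S_>\|^2}{2\varrho}+\frac12\Big(\frac1\varrho-H\Big)(r^2-\|b\|^2)+o_P(\Gamma),\tag{S15}
$$
with a remainder that does not depend on $b$.

In case (a), the middle term on the right vanishes. By (S13)–(S15), every point of $\mathcal D$ that does at least as well as $\alpha^\circ$ is within $o_P(r)$ of $\varrho S_>$. Convexity extends this to every global minimizer.

In case (b), $S_>^\top\hat d=o_P(\Gamma)$ and $\|\hat b+\hat d\|\ge\|\hat b\|$. So (S13) and (S14) show that the left side of (S15) at $b=\hat b$ is at most $o_P(\Gamma)$. The middle term on the right vanishes unless $r=m/L$, in which case it is at least $-o_P(\Gamma)$ by (S11). Hence $\|\hat b-\varrho S_>\|^2=o_P(\varrho\Gamma)=o_P(r^2)$. As $\|\varrho S_>\|/r\to1$ and $\hat d$ has $o(p)$ nonzero entries, the required representation follows. ∎

### S.6 Proof of Theorem 4

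(i) By Theorem 1 and regular variation, $\hat\beta_{(l),0}/q_n$ converges to $l^{-\gamma}$ times the limiting intercept at level $l$. In R1, that intercept is $a_0^*(\kappa/l)>0$. In R0 and R2, it does not depend on $l$. It is positive in R2 when $\gamma\le1$, since otherwise $a^*=0$ and $E\pi=\infty$. The continuous mapping theorem completes the proof.

(ii) Put $\mu_n=E(\mathbf Z^\top\sigma_n)^{1/\gamma}\asymp1$. Inverting the conditional quantile function gives, locally uniformly in $y>0$,
$$P(Y>q_ny)=(k/n)\mu_ny^{-1/\gamma}\{1+O(n^{-c})\}.$$
By binomial concentration, $Y_{(n-lk)}=q_n(\mu_n/l)^\gamma\{1+O_P(n^{-c}+k^{-1/2})\}$ for $l=1,2$. Hence $(\tilde\gamma-\gamma)\log D_n=o_P(1)$.

Now $Q_Y(\tau_n|\mathbf X)=D_n^\gamma q_n\mathbf Z^\top\sigma_n\{1+o(1)\}$, so Theorem 1 gives the first claim. The second follows from part (i), because $\mathbf Z^\top a^*/s$ is bounded away from zero and infinity in R1.

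(iii) Adding the optimality inequalities at two levels shows that $\bar{\mathbf Z}^\top\hat\beta(\tau')$ is nondecreasing in $\tau'$. Theorem 1 then gives the lower bound.

For the upper bound, the subgradient condition at level $\tau'$ supplies weights $w_i\ge0$ that vanish at negative residuals and satisfy $\sum_iw_i\mathbf Z_i=\bar{\mathbf Z}$. Thus $\bar{\mathbf Z}^\top\hat\beta(\tau')\le\sum_iw_iY_i$, and the vector $(w_i-1/n)_i$ lies in the kernel of the $p\times n$ covariate matrix.

We use a theorem of Mendelson, Pajor and Tomczak-Jaegermann (2007). For such a matrix with i.i.d. bounded standardized entries, w.h.p. every kernel vector $y$ satisfies $\|y\|\le C\sqrt{\log(en/p)/p}\,\|y\|_1$. In R1, this gives $\|w\|\le C/\sqrt k$ for all $\tau'$ at once.

For $\gamma<1/2$, C2 and Karamata's theorem give $\sum_i(Y_i-Cq_n)_+^2=O_P(kq_n^2)$ when $C$ is large. By the Cauchy–Schwarz inequality, $\sum_iw_iY_i\le O_P(q_n)$. ∎
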